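\documentclass[article,nofootinbib,nobibnotes]{revtex4}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Slow-Roll Quintessence from the Shape of a Twisted Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

We show that a discrete Wilson line turns the shape modulus of a
two-torus into a quintessence field that need not start near a maximum
of its potential. With only gravity and two massive fermions in the
bulk, the Casimir energy stabilizes the aspect ratio of the torus and
gives the remaining modulus an exponentially small cosine potential. A
$Z_N$ twist makes the decay constant proportional to $N$. The model
satisfies the supernova and neutron star bounds without supersymmetry.
For $N\simeq400$, three quarters of the initial values of this modulus
give $w<-0.9$ up to the present, against a few per thousand for the
untwisted torus. In a supersymmetric bulk the twist alone generates a
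positive potential, along which acceleration lasts for a number of
e-folds growing as $N^{6/5}$. The bounds on $w$ follow from the full
two-field equations, with no slow roll approximation.

\end{abstract}

\maketitle

\section{Introduction and summary}

The expansion of the universe is accelerating~\cite{sn}, and recent
baryon acoustic oscillation data have renewed interest in dark energy
that evolves with time~\cite{desi}. If it is a scalar field, known as
{\it quintessence}~\cite{quint}, its potential must meet two separate
requirements. The height must be
$\rho_0\simeq2.5\times10^{-11}\,{\rm eV}^4$, and the slope must be small
in Planck units. The symmetry of a pseudo Nambu-Goldstone
boson~\cite{pngb} protects a small height. It gives a small slope only if
the decay constant $f$ exceeds the reduced Planck mass $M_p$, or if the
field starts very close to a maximum (see~\cite{stt} for recent bounds).

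Peloso and Poppitz~\cite{pp} found such a field in models with two large
extra dimensions~\cite{add}. When the area $L^2$ of a torus is fixed, its
shape $\tau=\tau_1+i\tau_2$ has no local potential and hardly couples to
matter on a brane. The Casimir energy gives it a potential of order
$L^{-4}$, with a saddle point at $\tau=i$ that can drive the
acceleration. This proposal has two weaknesses. First, the required size
$L\sim50\,\mu$m is excluded by supernova cooling, so that~\cite{pp} had
to invoke bulk supersymmetry; the bounds have since become
stronger~\cite{hardy}. Second, the period of $\tau_1$ is only
$0.8\,M_p$. As we will see, the field must then start within about
$10^{-3}$ of the saddle point.

To our knowledge, later work has not removed this tuning. The same
saddle point is used in~\cite{kolda}, and the recent Casimir model
of~\cite{katayama} adjusts several bulk masses to give the radion a flat
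hilltop. Shape potentials have also been studied
in~\cite{burikham,mantry}, and with twisted boundary conditions
in~\cite{twisted}.

In this work we add a $Z_N$ Wilson line around one cycle of the torus.
Several ingredients of the mechanism are known. On a long thin torus,
$\tau_1$ is the Wilson line of the Kaluza-Klein (KK) photon of the short
cycle. Wilson lines with a small gauge coupling can have
$f>M_p$~\cite{extranat}, and heavy charged fields give them an
exponentially small potential~\cite{pilo}. Discrete Wilson lines produce
fractional KK charges~\cite{lattice}, and fluxes can similarly lengthen
the period of a shape modulus~\cite{flat}. For the shape modulus,
however, neither the coupling nor the charged spectrum can be chosen
freely. The coupling is set by $\tau_2$, which is itself dynamical. The
KK gravitons are always charged, and they generate a potential with the
original short period. We show that the Casimir energy solves both
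problems by itself. Our results are the following.
\begin{enumerate}
\item Without supersymmetry, gravity and two twisted Dirac fermions of
mass $M$ stabilize $\tau_2$ at $\tau_*\simeq(ML/2.74)^2$. The potential
left for $\tau_1$ is a cosine, to better than one part in $10^4$, with
\begin{equation}
f=\frac{N M_p}{2\sqrt2\,\pi\,\tau_*}\,,\qquad
A_*\simeq\frac{3}{L^4}\,e^{-M^2L^2/2.74}
\label{summary}
\end{equation}
as its decay constant and amplitude. The observed density is obtained for
$ML=8$ and $L\simeq0.35\,\mu$m, which is allowed by the astrophysical
bounds, or for $ML=25$ and $1/L\sim10^{13}$ GeV. A fraction at least
$1-4M_p/(\pi f)$ of the initial values of $\tau_1$ gives $w<-0.9$ at all
times up to today.
\item With a supersymmetric bulk, no mass is needed and the Casimir
energy is positive without any subtraction. It has a valley at
$\tau_2\sim N^{2/5}$. Near its floor, all but a fraction $700/N$ of the
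initial values of $\tau_1$ give $w<-0.9$ up to today. For generic
$\tau_1$ the acceleration lasts at least of order $N^{6/5}$ e-folds.
\end{enumerate}
We keep two assumptions of~\cite{pp}: the area is stabilized, and the
$\tau$-independent part of the vacuum energy is canceled. We work in
effective field theory, and do not give a string embedding of the $Z_N$
symmetry or a fit to data.

Section~\ref{setup} gives the twisted Casimir energy. In
section~\ref{eos} we quantify the tuning of the untwisted model and
derive a bound on the equation of state. The two models are treated in
sections~\ref{massive} and~\ref{susy}.

\section{General setup and twisted Casimir energy}
\label{setup}

We take the internal metric $|dy^1+\tau\,dy^2|^2/\tau_2$, with
$y^i\in[0,L]$. The area, and any modulus other than $\tau$, is fixed by a
mechanism independent of the shape, and we neglect its backreaction. At
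low energies~\cite{pp}
\begin{equation}
{\cal L}=\frac{M_p^2}{2}\,{\cal R}
-\frac{M_p^2}{4}\,\frac{|\partial\tau|^2}{\tau_2^2}-V(\tau)\,,
\qquad M_p^2=2M_6^4L^2\,,
\end{equation}
where $M_6$ is the fundamental scale. We set $M_p=1$ unless it is shown.
The length of a path in moduli space is then measured by
\begin{equation}
d\sigma=\frac{|d\tau|}{\sqrt2\,\tau_2}\,.
\label{length}
\end{equation}
For large $\tau_2$ the torus is a tube of circumference
$r=L/\sqrt{\tau_2}$ and length $\ell=L\sqrt{\tau_2}$, whose ends are
glued after a rotation by $2\pi\tau_1$.

Let the bulk have a $Z_N$ gauge symmetry. Fields of unit charge acquire a
phase $e^{2\pi i\alpha}$, $\alpha=1/N$, under $y^1\to y^1+L$, and are
periodic in $y^2$. This holonomy is discrete, so it cannot relax. The
shift $\tau_1\to\tau_1+1$ adds the first cycle to the second, and hence
changes the boundary conditions. The period of $\tau_1$ is now $N$, and
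the corresponding angle is
\begin{equation}
\theta=2\pi\tau_1/N\,.
\end{equation}

For one real bosonic degree of freedom of mass $M$, the one loop energy
is a sum over windings,
\begin{equation}
V_b(M,\alpha)=-\frac{L^2}{2}\int_0^\infty\frac{d\beta}{\beta}\,
\frac{e^{-M^2\beta}}{(4\pi\beta)^3}\sum_{(m,n)\neq(0,0)}
\cos(2\pi m\alpha)\,
\exp\left[-\frac{r^2(m+n\tau_1)^2+n^2\ell^2}{4\beta}\right].
\label{heat}
\end{equation}
The omitted term is local and independent of $\tau$. A fermionic degree
of freedom contributes $-V_b$.\footnote{For $M=\alpha=0$,
eqn.~(\ref{heat}) is half of the expression quoted in~\cite{pp} for a
real scalar. This factor cancels in the comparison of
section~\ref{eos}.} We integrate the terms with $n=0$ directly. For
$n\neq0$ we first use the Poisson formula
\[
\sum_m e^{2\pi im\alpha}\,e^{-r^2(m+n\tau_1)^2/4\beta}
=\frac{\sqrt{4\pi\beta}}{r}\sum_k
e^{-4\pi^2(k+\alpha)^2\beta/r^2}\,e^{-2\pi in(k+\alpha)\tau_1}\,.
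\]
The result is
\begin{equation}
V_b=-\frac{2\tau_2^3}{\pi^3L^4}\sum_{m=1}^\infty
\frac{\Phi(mMr)\cos(2\pi m\alpha)}{m^6}
-\frac{3}{4\pi^2L^4\tau_2^2}\sum_{n=1}^\infty\sum_{k=-\infty}^\infty
\frac{F(nS_k)\cos[2\pi n(k+\alpha)\tau_1]}{n^5}\,,
\label{casimir}
\end{equation}
where
\begin{equation}
\Phi(z)=\frac{z^3K_3(z)}{8}\,,\qquad
F(z)=\left(1+z+\frac{z^2}{3}\right)e^{-z}\,,\qquad
S_k=\tau_2\sqrt{M^2r^2+4\pi^2(k+\alpha)^2}\,.
\end{equation}
Both $\Phi$ and $F$ decrease from one to zero. From
$F'=-z(1+z)e^{-z}/3$ and $F''=(z^2-z-1)e^{-z}/3$ we have
\begin{equation}
|F'|,\,|F''|\le F\,,\qquad 1-F(z)\le\frac{z^2}{6}\,,\qquad
\frac{F(z')}{F(z)}\le\left(\frac{z'}{z}\right)^2e^{z-z'}
\quad(z'\ge z)\,.
\label{Fprop}
\end{equation}

Eqn.~(\ref{casimir}) shows what has to be achieved. The $k=0$ mode of a
twisted field has the long period $N$, and a weight of about
$e^{-Mr\tau_2}$. The gravitons have period one and weight
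$e^{-2\pi\tau_2}$. The long period dominates if the dynamics selects
$\tau_2\gg1$ and $Mr<2\pi$.

\section{Initial conditions and equation of state}
\label{eos}

Without a twist, $\tau$ can always be taken in the region
$\tau_2\ge\sqrt3/2$. One period of $\tau_1$ then has length at most
$0.82$, whatever the bulk spectrum. Near the saddle point, the potential
of~\cite{pp} is $(0.1-0.7\,\tau_1^2)/L^4$, that is $V_0(1-14\phi^2)$ with
$\phi=\tau_1/\sqrt2$. In a universe containing matter and $V_0$, the
linearized equation of motion is solved by~\cite{dutta}
\begin{equation}
\phi=\phi_i\,\frac{\sinh\gamma T}{\gamma\sinh T}\,,\qquad
T=\frac{\sqrt{3V_0}}{2}\,t\,,\qquad
\gamma=\sqrt{1+\tfrac43\cdot28}\simeq6.2\,.
\end{equation}
Dark energy makes up $70\%$ of the total at $T=1.21$. At that time
$\phi\simeq95\,\phi_i$ and $1+w\simeq19\,\phi^2$. We estimate from this
that $w<-0.9$ requires $|\tau_1|\lesssim10^{-3}$ initially, which is two
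thousandths of the period. The supersymmetric potential of~\cite{pp} has
nearly the same $V''/V$.

In our models the field follows a curved valley, and the potential has
small ripples. We therefore need a bound on $w$ that does not involve
derivatives of $V$. Consider homogeneous moduli in a flat expanding
universe, with scale factor $a$, which also contains matter and
radiation. Let $\rho=\dot\sigma^2/2+V$ be the energy density of the
moduli, $\rho_i$ its initial value, and
\begin{equation}
1+w=\frac{\dot\sigma^2}{\rho}\,,\qquad \Omega=\frac{\rho}{3H^2}\,,\qquad
{\cal N}=\int\Omega\,d\ln a\,.
\end{equation}
Since $\rho$ never increases, the field stays in the region
$V\le\rho_i$. Suppose that there are constants $s,\lambda\ge0$ and
$\sigma_0$ such that
\begin{equation}
V\ge\rho_i\,e^{-s-\lambda\sigma}
\label{hyp}
\end{equation}
at the end of every path of length $\sigma\le\sigma_0$ that starts at the
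initial point and stays in this region. Here $s$ measures the initial
energy above the valley floor, and $\lambda$ the slope of the floor. We
claim that
\begin{equation}
\ln\frac{\rho_i}{\rho}\le\left(\sqrt s+\lambda\sqrt{\cal N}\right)^2,
\qquad
1+w\le2s+\frac{\lambda^2{\cal N}}{2}\,,
\label{bound}
\end{equation}
for as long as
$\sqrt{\cal N}\,(\sqrt s+\lambda\sqrt{\cal N})<\sigma_0$.

To see this, let $X=\ln(\rho_i/\rho)=3\int(1+w)\,d\ln a$. The definitions
give $d\sigma/d\ln a=\sqrt{3\Omega(1+w)}$, a relation familiar from
bounds on field excursions~\cite{lyth}. By the Cauchy-Schwarz inequality,
$\sigma\le\sqrt{{\cal N}X}$. While $\sigma\le\sigma_0$,
eqn.~(\ref{hyp}) and $\rho\ge V$ give $X\le s+\lambda\sqrt{{\cal N}X}$,
from which the first inequality follows. It implies
$\sigma\le\sqrt{\cal N}(\sqrt s+\lambda\sqrt{\cal N})$, so the path
cannot reach the length $\sigma_0$ within the stated range. Finally,
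\[
1+w=2\left(1-\frac V\rho\right)\le2\ln\frac\rho V
\le2\left(s+\lambda\sqrt{{\cal N}X}-X\right)
\le2s+\frac{\lambda^2{\cal N}}{2}\,.
\]

We define the present by $\Omega=0.7$. If $w_B\ge0$ is the equation of
state of matter and radiation, then
$-d\ln(1-\Omega)=3(w_B-w)\,d{\cal N}$. As long as $w\le-0.9$, this gives
$-\ln(1-\Omega)\ge2.7\,{\cal N}$, and the present is reached before
${\cal N}=1/2$. Eqn.~(\ref{bound}) therefore implies
\begin{equation}
1+w\le2s+\frac{\lambda^2}{4}\qquad\mbox{at all times up to today,}
\label{today}
\end{equation}
provided the right hand side is at most $0.1$ and
$\sigma_0>\sqrt{s/2}+\lambda/2$.

\section{Shape stabilization and quintessence without supersymmetry}
\label{massive}

We take the bulk to contain the graviton, with $9$ degrees of freedom,
and two Dirac fermions of mass $M$ and unit $Z_N$ charge, with $16$. The
potential is $9V_b(0,0)-16V_b(M,\alpha)$ plus a constant. Throughout this
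section $ML\ge7$ and $N\ge50$. With $x=Mr=ML/\sqrt{\tau_2}$ and
$c_m=\cos(2\pi m\alpha)$, eqn.~(\ref{casimir}) gives
\begin{eqnarray}
V&=&W(\tau_2)+A(\tau_2)\cos\theta+R(\tau)+{\rm const}\,,\nonumber\\
W&=&\frac{2\tau_2^3}{\pi^3L^4}\left[16\sum_{m=1}^\infty
\frac{\Phi(mx)\,c_m}{m^6}-9\,\zeta(6)\right]
-\frac{27\,\zeta(5)}{4\pi^2L^4\tau_2^2}\,,\qquad
A=\frac{12\,F(S)}{\pi^2L^4\tau_2^2}\,.
\label{split}
\end{eqnarray}
Here $S$ is the fermionic $S_0$. The remainder $R$ contains the fermionic
terms with $k=0$, $n\ge2$, and all the terms with $k\neq0$.

We first minimize $W$. The gravitons tend to shrink the short cycle,
while the fermions resist once $r\lesssim1/M$. This competition is known
from radius stabilization~\cite{stab}; at fixed area it determines the
shape. Define $\Psi(z)=6\Phi-z\Phi'=z^4K_4(z)/8$, which obeys
$\Psi'=-z\Phi$. Then
\begin{eqnarray}
\frac{dW}{d\ln\tau_2}&=&\frac{\tau_2^3\,G}{\pi^3L^4}\,,\qquad
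G=16\sum_m\frac{\Psi(mx)\,c_m}{m^6}-54\,\zeta(6)
+\frac{27\pi\zeta(5)}{2\tau_2^5}\,,\nonumber\\
\frac{dG}{d\ln\tau_2}&=&8x^2\sum_m\frac{\Phi(mx)\,c_m}{m^4}
-\frac{135\pi\zeta(5)}{2\tau_2^5}\,.
\label{G}
\end{eqnarray}
Consider the window $5/2\le x\le3$, in which $\tau_2>5$. The tabulated
Bessel functions give
\[
\Phi(5/2)=0.524\,,\quad\Phi(3)=0.412\,,\quad
\Psi(5/2)=3.736\,,\quad\Psi(3)=3.097\,.
\]
We use $c_1>0.992$. Since $\Phi$ and $\Psi$ decrease, the terms with
$m\ge2$ are bounded by $[\zeta(6)-1]\Psi(x)$ and $[\zeta(4)-1]\Phi(x)$ in
the two sums. This yields
\begin{equation}
G\big|_{x=3}<-4.4\,,\qquad G\big|_{x=5/2}>3.3\,,\qquad
18<\frac{dG}{d\ln\tau_2}<41\,.
\end{equation}
Hence $W$ has exactly one critical point $\tau_*$ in the window. It is a
minimum, at a distance greater than $0.08$ in $\ln\tau_2$ from both ends.
With $u=\ln(\tau_2/\tau_*)$, and a star denoting values at $\tau_*$,
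\begin{equation}
W-W_*\ge\frac{5^3}{\pi^3L^4}\,9u^2\ge\frac{36\,u^2}{L^4}\,.
\label{wall}
\end{equation}
For large $N$ and $\tau_*$, the root of $G$ is $x_*\simeq2.74$. Thus both
conditions found in section~\ref{setup} are met. In particular $Mr<2\pi$
holds automatically, for any value of $M$.\footnote{The particle content
is not essential. For $n_B$ massless bosonic and $n_F$ massive fermionic
degrees of freedom, the root obeys
$\sum_m\Psi(mx)/m^6=6\zeta(6)n_B/n_F$ in the same limit. Since
$\Psi(6)=0.675$, any ratio $1/8<n_B/n_F<1$ gives $x_*<6$.}

Next we bound the remainder. In the window,
$2.5\,\tau_2\le S\le3.01\,\tau_2$, while $S_k\ge6.15\,|k|\tau_2$ for
$k\neq0$ and all $25$ degrees of freedom. The last inequality
in~(\ref{Fprop}) gives
\begin{equation}
\frac{|R|}{A}\le\sum_{n\ge2}\frac{e^{-(n-1)S}}{n^3}
+\frac{25}{8}\,\zeta(5)\sum_{k\ge1}
\frac{F(6.15\,k\tau_2)}{F(3.01\,\tau_2)}
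\le0.21\,e^{-2.5\tau_2}+14\,e^{-3.14\tau_2}<e^{-2.5\tau_2}\,.
\label{rest}
\end{equation}

We now restrict to the strip $|u|\le1/(2S_*)$. It lies inside the window,
because $S_*\ge M^2L^2/3>16$. Since $0<dS/du\le S$, we have there
$|d\ln A/du|\le2+S\le2S_*$. It follows that $A\le eA_*$ and
$|A-A_*|\le4S_*|u|A_*$, and~(\ref{rest}) gives
$|R|<1.1\times10^{-5}A_*$. We choose the constant in~(\ref{split}) to be
$A_*-W_*$, which cancels the vacuum energy at the bottom of the valley.
Using~(\ref{wall}),
\begin{equation}
V-A_*(1+\cos\theta)\ge\frac{36u^2}{L^4}-4S_*|u|A_*-|R|
\ge-\frac{S_*^2A_*L^4}{9}\,A_*-|R|\,.
\label{square}
\end{equation}
Moreover
$S_*^2A_*L^4\le(12/\pi^2)(3.01)^2F(16)<1.3\times10^{-4}$. We conclude
that
\begin{equation}
V\ge A_*(1+\cos\theta-\epsilon)\quad\mbox{in the strip,}\qquad
V\le A_*(1+\cos\theta+\epsilon)\quad\mbox{at }\tau_2=\tau_*\,,
\label{cosine}
\end{equation}
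with $\epsilon=3\times10^{-5}$. This value covers the worst case; the
error decreases exponentially with $\tau_*$. On the edges of the strip,
the first inequality in~(\ref{square}) gives $V>10^4A_*$. A field
released from rest at $\tau_2=\tau_*$ therefore never leaves the strip.

By~(\ref{length}), the distance from the minimum along the valley is
$\phi=f|\theta-\pi|$, for $0\le\theta\le2\pi$, with $f$ given
in~(\ref{summary}). The floor is $V_f=A_*[1-\cos(\phi/f)]$, and
$d\ln V_f/d\phi\le2/\phi$. Inside the strip $\tau_2\le e^{1/32}\tau_*$,
so a path of length $\sigma$ changes $\phi$ by at most $1.04\,\sigma$.
Take an initial value $\phi_i\ge4$ and $\sigma_0=0.4$, so that
$\phi\ge3.58$ along the path. For $f\le10$ this implies
$V_f>0.063\,A_*$. Eqn.~(\ref{cosine}) then shows that~(\ref{hyp}) holds
with $\lambda=0.59$ and $s=10^{-3}$. (The same is true for larger $f$
when $\epsilon$ is correspondingly smaller.) From~(\ref{today}) we obtain
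\begin{equation}
w<-0.9\quad\mbox{at all times up to today, whenever}\quad
4M_p\le\phi_i\le\pi f\,.
\label{main}
\end{equation}
This range is about $75\%$ of the period for $f=5M_p$, and $87\%$ for
$f=10M_p$. It should be compared with the $0.2\%$ found in
section~\ref{eos}.

We turn to the scale of the potential. With
$S_*\simeq x_*\tau_*=M^2L^2/x_*$ and $F(S)\simeq S^2e^{-S}/3$, the
amplitude $A_*$ takes the form~(\ref{summary}). Setting $A_*=\rho_0$
in~(\ref{split}) gives, for example,
\begin{equation}
\begin{array}{lllll}
ML=8:\;&\tau_*\simeq8.5\,,\;&L\simeq0.35\,\mu{\rm m}\,,\;&
M_6\simeq30\ {\rm TeV}\,,\;&f\simeq(N/76)\,M_p\,,\\[2pt]
ML=25:\;&\tau_*\simeq83\,,\;&1/L\sim10^{13}\ {\rm GeV}\,,\;&
M_6\sim4\times10^{15}\ {\rm GeV}\,,\;&f\simeq(N/740)\,M_p\,.
\end{array}
\label{examples}
\end{equation}
For $ML=8$, a supernova core is much hotter than $2\pi/r$, so the
emission of KK gravitons depends only on the area. The limits are then
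$2\pi/L\gtrsim0.6$ eV from supernova cooling, and $2\pi/L\gtrsim3$ eV
from neutron star heating~\cite{hardy}. The first example has
$2\pi/L\simeq3.5$ eV, and larger values of $ML$ satisfy both limits by
an exponentially growing margin. Shape moduli can thus be quintessence
without supersymmetry, whether or not the extra dimensions are large.

The smallness of $A_*$ is protected by locality. Any dependence on
$\tau_1$ requires a state with KK charge to propagate along the whole
length $\ell$ of the tube. If no other $Z_N$-charged field is lighter
than $M$, the cheapest such process has action $S$. Corrections to $W$,
for instance from higher loops, shift $\tau_*$ but do not lift $\tau_1$.

The result~(\ref{main}) assumes that $\tau_2$ starts at $\tau_*$.
From~(\ref{G}), its mass is $m_2\simeq1.4\,\tau_*^{3/2}/(L^2M_p)$. In the
second example $m_2\sim3\times10^{10}$ GeV, and inflation at a lower
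Hubble rate drives $\tau_2$ to its minimum. In the first,
$m_2\sim4\times10^{-27}$ eV, and a displacement oscillates as a component
of dark matter. The usual misalignment estimate~\cite{marsh} gives it a
density fraction of order $u^2$, so $\tau_2$ must start within roughly
$10\%$ of $\tau_*$. A comparable condition on $\tau_2$ is needed at the
saddle point of~\cite{pp}. We have also assumed that the short cycle is
the one with holonomy $1/N$. Other choices of short cycle correspond to
other regions of moduli space, and selecting ours is a discrete
assumption about the early universe.

Finally, a large $f$ may seem to conflict with the weak gravity
conjecture. The graviton terms in $R$ have action $2\pi\tau_*$ and are
the $N$-th harmonic in $\theta$. They satisfy the conjecture on a
sublattice of index $N$~\cite{lattice}, while contributing negligibly to
the potential. The model therefore realizes the loophole pointed out
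in~\cite{loophole}. Whether string theory allows $N$ of several hundred
is an open question.

\section{The twisted torus with supersymmetry in the bulk}
\label{susy}

We now remove the mass $M$, and let the $Z_N$ act as an R-symmetry of a
supersymmetric bulk, so that the twist breaks
supersymmetry~\cite{ss}. Let $g$ be the number of twisted bosonic minus
twisted fermionic degrees of freedom. Scalars of hypermultiplets count
positively, and gauginos and gravitinos negatively. As in~\cite{pp}, we
assume that the hypermultiplets dominate, $g>0$. Then
\begin{equation}
V=g\left[V_b(0,\alpha)-V_b(0,0)\right]=\frac{g\,U}{\pi^3L^4}\,,\qquad
U=\sum_{(m,n)\neq(0,0)}
\frac{\tau_2^3\,(1-\cos2\pi m\alpha)}{|m+n\tau|^6}\,.
\end{equation}
The function $U$ is positive, and it tends to zero as $\tau\to0$ along
the imaginary axis. Nothing has to be subtracted from the Casimir energy.

We take $N\ge10$, and show that for $\tau_2\ge2$ and all $\tau_1$
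\begin{equation}
|U-U_0|\le\frac{U_0}{2\tau_2^3}\,,\qquad
U_0=\kappa\,\tau_2^3+\frac{3\pi\,h(\theta)}{4\tau_2^2}\,,\qquad
h(\theta)=\sum_{n=1}^\infty\frac{1-\cos n\theta}{n^5}\,.
\label{U0}
\end{equation}
The first term is the exact $n=0$ contribution. Its coefficient follows
from the Fourier series of the sixth Bernoulli polynomial,
\begin{equation}
\kappa=2\sum_{m=1}^\infty\frac{1-\cos2\pi m\alpha}{m^6}
=\frac{2\pi^6\alpha^2}{45}\left(1-5\alpha^2+6\alpha^3-2\alpha^4\right),
\label{kappa}
\end{equation}
where the bracket lies between $0.95$ and $1$. The other terms
of~(\ref{casimir}) carry a common factor $3\pi/(4\tau_2^2)$. Put
$\delta=2\pi\alpha\tau_2$. The $k=0$ terms give
$\sum_nn^{-5}[1-F(n\delta)\cos n\theta]$, which differs from $h$ by at
most $\zeta(3)\delta^2/6$. For $k\ge1$, let $F_0=F(2\pi nk\tau_2)$,
$F_\pm=F(2\pi nk\tau_2\pm n\delta)$ and $\psi=2\pi nk\tau_1$. The terms
$\pm k$ combine into $n^{-5}$ times
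\[
\left[2F_0(1-\cos n\theta)-(F_++F_--2F_0)\cos n\theta\right]\cos\psi
+(F_+-F_-)\sin n\theta\,\sin\psi\,.
\]
By~(\ref{Fprop}), the modulus of this expression is at most
\[
F_-\left[2(1-\cos n\theta)+n^2\delta^2+2n\delta|\sin n\theta|\right]
\le F_-\left[4(1-\cos n\theta)+2n^2\delta^2\right].
\]
Summing over $n$ and $k$, with
$\Sigma=\sum_{k\ge1}F(2\pi(k-\alpha)\tau_2)$, we find
\begin{equation}
|U-U_0|\le4\Sigma\;\frac{3\pi h}{4\tau_2^2}
+\frac{\pi^3\zeta(3)}{2}\,\alpha^2\,(1+12\Sigma)\,.
\end{equation}
At $\tau_2=2$ one has $\Sigma<7\times10^{-4}$, and $\tau_2^3\Sigma$
decreases for larger $\tau_2$. Hence $4\Sigma<1/(2\tau_2^3)$, and the
last term is below $\kappa/2$. This proves~(\ref{U0}).

At fixed $\theta$, the minimum of $U_0$ lies at $\tau_2=\tau_v$ and has
the value $U_v$, where
\begin{equation}
\tau_v=\left(\frac{\pi h}{2\kappa}\right)^{1/5}
\simeq0.52\,h^{1/5}N^{2/5}\,,\qquad
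U_v=\frac52\,\kappa\tau_v^3=\frac{5\pi h}{4\tau_v^2}\propto h^{3/5}\,.
\label{valley}
\end{equation}
A small twist thus makes the torus long and thin. The length of the
valley grows as $N/\tau_v\propto N^{3/5}$.

To verify~(\ref{hyp}), let $\tau_v$, $U_v$ and $h_i$ refer from now on to
the initial angle. Suppose that initially $\tau_2\ge2$, and that the
total energy of the moduli is at most $e^{s_0}$ times the height of the
floor, with $s_0\ge0$ and $\tau_v\ge4e^{s_0/2}$. Follow any path with
$U\le e^{s_0}U_v$, for as long as $\tau_2\ge2$ and $h\ge9h_i/16$.
By~(\ref{U0}), each term of $U_0$ is at most $(16/15)e^{s_0}U_v$, so
\begin{equation}
\frac{9}{16}\,e^{-s_0/2}\,\tau_v\le\tau_2
\le\left(\frac83\right)^{1/3}e^{s_0/3}\,\tau_v\,.
\label{range}
\end{equation}
In particular, the path cannot reach $\tau_2=2$. The Cauchy-Schwarz
inequality gives
\[
h'^2=\Big(\sum_n\frac{\sin n\theta}{n^4}\Big)^2
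\le\zeta(3)\sum_n\frac{\sin^2n\theta}{n^5}\le2\zeta(3)\,h\,.
\]
We combine this with $|d\theta|\le2\sqrt2\,\pi\alpha\tau_2\,d\sigma$,
with~(\ref{range}), and with $\sqrt{h_i}\ge5.08\,\alpha\tau_v^{5/2}$,
which follows from~(\ref{kappa}) and~(\ref{valley}). The result is
\begin{equation}
\sqrt{h/h_i}\ge1-\Lambda\sigma\,,\qquad
\Lambda=1.9\,e^{s_0/3}\,\tau_v^{-3/2}\,.
\end{equation}
The condition on $h$ is therefore maintained for $\Lambda\sigma\le1/4$.
In this range the floor falls at most by the factor
$(1-\Lambda\sigma)^{6/5}\ge e^{-1.39\Lambda\sigma}$. The error
in~(\ref{U0}) is controlled by the lower bound in~(\ref{range}).
Altogether, eqn.~(\ref{hyp}) holds with
\begin{equation}
s=s_0+\frac{3\,e^{3s_0/2}}{\tau_v^3}\,,\qquad
\lambda=\frac{2.7\,e^{s_0/3}}{\tau_v^{3/2}}\,,\qquad
\sigma_0=\frac{1}{3\lambda}\,.
\label{params}
\end{equation}

This has two consequences. First, let $\tau_v\ge8$, and release the field
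from rest with $\tau_2$ within $10\%$ of $\tau_v$. Then we may take
$s_0=0.034$, and~(\ref{today}) gives $w<-0.9$ up to today. For
$|\tau_1|\le N/2$ we have $h\ge1-\cos\theta\ge8\alpha^2\tau_1^2$, and
hence $\tau_v^5\ge90\,\tau_1^2/\pi^5$. The condition $\tau_v\ge8$ is thus
met whenever $|\tau_1|\ge334$. It can fail only on a fraction less than
$700/N$ of the period.

Second, consider any fixed $s_0$, which allows for initial velocities and
for large displacements from the floor. The bound~(\ref{bound}) applies
at least until ${\cal N}=[\lambda(3\sqrt s+2)]^{-2}$, and up to that time
\begin{equation}
3\int(1+w)\,d\ln a\le\left(\sqrt s+\tfrac12\right)^2.
\end{equation}
At fixed $\theta\neq0$ and large $N$, the moduli therefore come to
dominate, and then drive at least of order $\tau_v^3\propto N^{6/5}$
e-folds of expansion. The average of $1+w$ over this period is
${\cal O}(N^{-6/5})$.

The height of the floor is $5gh/(4\pi^2\ell^4)$. Equating it to $\rho_0$
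gives a radius $\ell/2\pi\simeq8\,(gh)^{1/4}\,\mu$m for the long cycle,
while the other cycle is shorter by a factor $\tau_v$. One micron-sized
dimension, as in the dark dimension scenario~\cite{dark}, is thus
selected dynamically. In terms of the area, the same condition reads
\begin{equation}
N\simeq8\times10^4\,\sqrt g\,\left(\frac{\tau_v}{8}\right)^{3/2}
\left(\frac{2\,\mu{\rm m}}{L}\right)^2,
\end{equation}
where $L\simeq2\,\mu$m is the supernova cooling limit. At the lower end
of this range the observed density corresponds to $\theta\ll1$. Angles of
order one require $N\gtrsim5\times10^7g^{5/4}$.

This version also needs the bulk to be well shielded from other sources
of supersymmetry breaking. By~(\ref{casimir}), a further mass splitting
$M_s$ adds about $\pi M_s^2\tau_2^2/(360L^2)$ per real scalar. If this is
small compared with $\rho_0$, it only changes $s$. For $L=2\,\mu$m and
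$\tau_2=8$, that means $M_s\ll10^{-4}$ eV, below the value
${\rm TeV}^2/M_p$ considered in~\cite{pp}. The model of
section~\ref{massive} has no such requirement, and works with $N$ of a
few hundred. In both cases, the twist gives the shape modulus a
super-Planckian valley, so that it can account for the present
acceleration without starting near a saddle point.

\end{document}
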